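\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\bd}{\boldsymbol\delta}

\begin{document}

\title[Varieties of general type with prescribed invariants]{Varieties of general type with prescribed invariants in a doubly exponential range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for large $n$, every positive rational number with denominator at most $2^{2^{0.57n}}$ is the volume of a smooth projective $n$-fold of general type. Every positive integer up to the same bound occurs as the canonical stability index of such an $n$-fold, and as the index of the first nonzero plurigenus. Esser, Totaro and Wang had constructed individual examples with invariants of size about $2^{2^{n/2}}$. We enlarge that range and attain every value in it.
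\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective $n$-fold of general type, so that its \emph{volume}
$$\vol(X)=\lim_{\ell\to\infty} n!\,h^0(X,\ell K_X)/\ell^n$$
is positive. The \emph{canonical stability index} of $X$ is the least positive integer $r$ such that $|\ell K_X|$ is birational for all $\ell\ge r$. Hacon--M\textsuperscript{c}Kernan, Takayama and Tsuji bounded this index in terms of $n$ \cite{HM,Takayama,Tsuji}. Hence, in each dimension, the volume is bounded away from zero and only boundedly many plurigenera can vanish. One would like to know which values these invariants take. The smallest volume of a threefold was recently shown to be $1/420$ \cite{BDY}.

In high dimensions, Esser, Totaro and Wang found weighted hypersurfaces with doubly exponential invariants \cite[Theorem 1.1]{ETW}. Their examples have, respectively, volume less than $1/2^{2^{n/2}}$, no birational $\ell$-canonical map for $\ell<2^{2^{(n-2)/2}}$, and no $\ell$-canonical forms for $1\le\ell<2^{2^{(n-4)/2}}$. For large $n$ we strengthen all three statements: the invariant can be prescribed exactly, anywhere in a range whose exponent is larger than $n/2$. Let
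$$\lambda=1.4851\ldots=2^{0.5705\ldots}$$
be the positive root of $x^6=2x^4+1$.

\begin{theorem}\label{main}
There is a constant $C$ with the following property. Let $n$ be sufficiently large, and put $L_n=2^{\lambda^n/n^C}$, so that $L_n>2^{2^{0.57n}}$.
\begin{enumerate}
\item Every positive rational number with denominator at most $L_n$ is the volume of a smooth projective $n$-fold of general type with $p_g>0$.
\item For every positive integer $r\le L_n$, there is a smooth projective $n$-fold $X$ of general type such that $|\ell K_X|$ is birational if and only if $\ell\ge r$.
\item For every positive integer $b\le L_n$, there is a smooth projective $n$-fold of general type whose first nonzero plurigenus is the $b$th. More generally, given positive integers $b_1,\dots,b_p\le L_n$ with $1\le p\le\log n$, there is one whose canonical ring agrees in degrees at most $L_n$ with a polynomial ring on generators of degrees $b_1,\dots,b_p$.
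\end{enumerate}
\end{theorem}

Ballico, Pignatelli and Tasin showed that every positive rational number is a volume in some dimension \cite{BPT}. For a fraction with denominator $b$, their construction has dimension greater than $b$. Part (1) needs only dimension
$$\log_\lambda\log b+O(\log\log\log b).$$
By part (3), any numerical semigroup with at most $\log n$ generators, whose generators and gaps are at most $L_n$, is exactly the set of $\ell$ with $H^0(X,\ell K_X)\ne0$ for some $n$-fold $X$ of general type.

For klt varieties with ample canonical class, Totaro and Wang obtained volumes below $1/2^{2^n}$ \cite{TW}. We do not reach that rate for smooth varieties, and we do not prove that $\lambda$ is optimal.

Our examples are built from weighted complete intersections of large codimension. Like the examples of \cite{ETW}, they involve two copies of Sylvester's sequence, but only $O(\log n)$ variables are used in that way. The other variables also come in pairs. Their exponents satisfy $A_{j+1}\sim A_j^2A_{j-2}$ in place of Sylvester's $A_{j+1}\sim A_j^2$, and this accounts for $\lambda$. The singularities are controlled by attaching to these variables a set of points in convex position in the plane. Finally, we round the weights to integers. This makes the degree a free parameter and lets us add variables of prescribed weights.

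\section{Preliminaries on Weighted Complete Intersections}

We work over $\C$. Let $\V$ be a finite set of variables. For $\xi\in\R^{\V}$ and a monomial $p$, write $\deg_\xi p$ for the degree of $p$ when each variable $x$ has weight $\xi_x$. For a finite set $\M$ of monomials, put $\deg_\xi\M=\max_{p\in\M}\deg_\xi p$.

The next criterion replaces quasi-smoothness and the Reid--Tai criterion. It is a version of the standard toric computation behind the Fine interior \cite{Reid,Batyrev}.

\begin{proposition}\label{criterion}
Let $a\in\Z_{>0}^{\V}$. For $1\le l\le c$, let $\M_l$ be a nonempty set of monomials of $a$-degree $d_l>0$. Assume that $n=|\V|-c-1\ge1$, that $\sum d_l-\sum a_x=1$, and that
\begin{equation}\label{crit}
\sum_l\deg_\xi\M_l-\sum_x\xi_x\ \ge\ 1+\max_x\frac{\xi_x}{a_x}
\qquad\text{for all }\xi\in\Z^{\V}\setminus\R a.
\end{equation}
Let $f_l$ be a general linear combination of $\M_l$. Then $R=\C[\V]/(f_1,\dots,f_c)$ is a domain in which no variable is zero. It is the canonical ring of a smooth projective $n$-fold $W$ birational to $\operatorname{Proj}R$, and $\vol(W)=\prod d_l/\prod a_x$.
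\end{proposition}

\begin{proof}
Let $Y=\operatorname{Spec}R$, and let $Z$ be a nonempty proper subset of $\V$. Apply \eqref{crit} to minus the indicator vector of $Z$. This shows that at most $|Z|-1$ of the $f_l$ vanish identically on the torus orbit where exactly the variables in $Z$ are zero. The other equations move in basepoint-free systems on this orbit, so $Y$ meets it in dimension at most $n$. Hence $Y$ is a complete intersection of dimension $n+1$, and each component meets the open torus. By Bertini's theorem $Y$ is smooth there, so $Y$ is reduced.

The dualizing sheaf of $Y$ is generated by $\Omega_Y=\operatorname{Res}(\bigwedge dx/f_1\cdots f_c)$. Take a smooth toric modification of $\mathbb A^{\V}\setminus0$ on which the ideals generated by the $\M_l$ become invertible. By Bertini's theorem, the strict transform of $Y$ is smooth and transverse to the toric boundary. A boundary divisor has primitive vector $-\xi$ with $\max\xi_x=0$, and the order of $\Omega_Y$ along it is
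$$\sum_l\deg_\xi\M_l-\sum_x\xi_x-1\ge0.$$
Thus $\Omega_Y$ is regular on a resolution of $Y\setminus0$. So the conductor is trivial and $Y\setminus0$ is normal. Since $Y$ is connected and Cohen--Macaulay of dimension at least $2$, it is normal and irreducible.

Likewise, let $W$ be the strict transform of $\operatorname{Proj}R$ in a smooth projective toric modification of $\mathbb P(a)$ on which the moving parts of the systems $\M_l$ are basepoint-free. It is smooth and transverse to the boundary. Let $\Omega$ be the contraction of $\Omega_Y$ with the Euler vector field. It has degree $-1$, so the rational $\ell$-canonical forms on $W$ are the $F\Omega^\ell$, with $F$ a homogeneous rational function of degree $\ell$ on $Y$. If $F$ is a monomial, this form is regular on the torus. Its order along the boundary divisor with primitive vector $-\xi\bmod a$ is
$$\ell\Big(\sum_l\deg_\xi\M_l-\sum_x\xi_x-1\Big)-\deg_\xi F.$$
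This is nonnegative by \eqref{crit}, since $\deg_\xi F\le\ell\max\xi_x/a_x$. So $R_\ell\subset H^0(W,\ell K_W)$.

Conversely, suppose that $F\Omega^\ell$ is regular on $W$. At the generic point of any prime divisor of $Y$, the map to $W$ is defined and some variable $x$ is a unit. Since $\Omega_Y=(dx/a_xx)\wedge\Omega$, the form $F\Omega_Y^\ell$ is regular there. So $F\in R_\ell$ by normality. The volume is read off from the Hilbert series of $R$.
\end{proof}

We also need Iwaniec's bound for the Jacobsthal function \cite{Iwaniec}: for $M\ge2$, any $O(\log^2M)$ consecutive integers include one coprime to $M$. By the Chinese remainder theorem, it can be stated as follows.

\begin{lemma}\label{sieve}
There is an absolute constant $C_1$ with the following property. Let $M\ne0$ be an integer, and forbid at most one residue class modulo each prime factor of $M$. Then every interval of length $C_1\log^2(2|M|)$ contains an integer lying in no forbidden class.
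\end{lemma}

\section{Proof of Main Results}

Sylvester's sequence is given by $s_0=2$ and $s_{l+1}=s_l(s_l-1)+1$. Fix a large integer $J$, put $H=10^J$, and let $m$ be the least integer with $s_{m-1}-1\ge H^3$. Set
$$Q=s_{m-1}-1,\qquad P=s_m-1=Q(Q+1).$$
Then $\log Q=O(J)$, $m=O(\log J)$, and $\sum_{l<m}1/s_l=1-1/P$. All implied constants are absolute. We write $x\sim y$ if $x/y\to1$ as $J\to\infty$, uniformly in all other data.

\subsection{A Recursion in Three-Space}

The \emph{height} $h(x)$ of a vector $x=(z,h)\in\C\times\R$ is its second coordinate. If it is positive, the \emph{position} of $x$ is $[x]=z/h$. Put
$$\Lambda=H^{-1}\Z[\sqrt{-1}]\times\Z,\qquad e=(0,1/Q),\qquad\zeta=\exp(\pi\sqrt{-1}/J).$$

A \emph{chain} of length $j\le J$ consists of vectors $v_i^\pm\in\Lambda$ of height $1$ and nonnegative integers $A_i^\pm,B_i^\pm,C_i^\pm$, for $1\le i\le j$. We require that $A_1^\pm=2Q+1$, that $B_1^\pm=C_1^\pm=0$, and that, for each sign,
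\begin{equation}\label{chain}
\big|[v_i^\pm]\mp\zeta^{i-1}\big|\le J^{-10},\quad
B_{i+1}\le J^{-4}A_i,\quad C_{i+1}\le A_i/H,\quad A_{i+1}\ge A_i^2/2.
\end{equation}
Define vectors $\delta_i^\pm$ by the equations, again one set for each sign,
\begin{equation}\label{tri}
v_i=B_i\delta_{i-1}+A_i\delta_i+C_{i+1}\delta_{i+1}\qquad(1\le i\le j),
\end{equation}
where terms with an index out of range are omitted. With $I=\{1,\dots,j\}\times\{\pm\}$, we also write \eqref{tri} as $v_i=\sum_{k\in I}V_{ik}\delta_k$ for $i\in I$.

Dividing the rows of $V$ by their diagonal entries gives the identity matrix plus a tridiagonal matrix with entries at most $J^{-4}$. The same is true for the columns. So $V$ is invertible, and
\begin{equation}\label{near}
A_k\delta_k=v_k+O(J^{-4}).
\end{equation}
For the same reason, if $\sum_i\theta_iV_{ik}=q_k$ for all $k$, then
\begin{equation}\label{dom}
\max|A_i\theta_i|\le\tfrac32\max|q_k|,\qquad\max|\theta_i|\le\tfrac32\max|q_k/A_k|.
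\end{equation}
The numbers $c_i$ defined by $\sum_ic_iV_{ik}=1$ for all $k$ satisfy $c_i\sim1/A_i$. The \emph{remainder} of the chain is
$$g=e-\sum_{k\in I}\delta_k=e-\sum_{i\in I}c_iv_i.$$

\begin{lemma}\label{unique}
Suppose that $j\ge2$, $h(g)>0$ and $|[g]|\le1/2$. If $v_i=tg+\sum_kq_k\delta_k$ with nonnegative integers $t$ and $q_k$, then $t=0$ and $q_k=V_{ik}$ for all $k$.
\end{lemma}

\begin{proof}
Call $g$ and the $\delta_k$ the generators. By \eqref{near}, the positions of the $\delta_k$ are within $O(J^{-4})$ of distinct vertices of a regular $2J$-gon. Fix the sign of $v_i$ and drop it from the notation. For $2\le i\le j$, there is a linear form $\chi_i$ of norm $1$ which vanishes on $\delta_{i-1}$ and $\delta_i$, and satisfies $\chi_i(x)\gg J^{-2}\|x\|$ on every other generator $x$. The form $\chi_2$ settles the case $i=1$, and $\chi_j$ settles the case $i=j$.

Let $1<i<j$, and let $x$ be the sum of the terms in the given expression other than those in $\delta_{i-1}$ and $\delta_i$. Then $\chi_i(x)=C_{i+1}\chi_i(\delta_{i+1})$. Hence
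$$(q_{i-1}-B_i)\delta_{i-1}+(q_i-A_i)\delta_i=C_{i+1}\delta_{i+1}-x$$
has norm $O(J^2C_{i+1}/A_{i+1})=O(J^2/(HA_i))$. But a nonzero integer combination of $\delta_{i-1}$ and $\delta_i$ has norm $\gg1/(JA_i)$. So $q_{i-1}=B_i$, $q_i=A_i$ and $x=C_{i+1}\delta_{i+1}$. Applying $\chi_{i+1}$ to the last equation finishes the proof.
\end{proof}

The main step is to find chains with very small remainder.

\begin{proposition}\label{exist}
For every real number $\eta$ with $Q^{-\lambda^{2J-6}}\le\eta\le Q^{-3}$, there is a chain of length at least $2$ such that
$$\eta/3\le h(g)\le\eta,\qquad|[g]|\le J^{-10},\qquad h(g)\le3c_i\ \text{ for all }i\in I.$$
\end{proposition}

\begin{proof}
To a chain we attach the free abelian group $G=(\Lambda+\Z e)\oplus\bigoplus_{k\in I}\Z\bd_k$ and its elements
$$\mathbf r_i=\sum_kV_{ik}\bd_k-v_i,\qquad\mathbf g=e-\sum_k\bd_k.$$
The quotient $\Gamma=G/\langle\mathbf r_i:i\in I\rangle$ has rank $3$. We identify $\Gamma\otimes\R$ with $\C\times\R$, so that $\bd_k$ and $\mathbf g$ map to $\delta_k$ and $g$.

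We build chains of lengths $j=1,\dots,J$, each extending the one before. Put
$$\nu_1=1,\qquad\nu_2=H^2\sin(\pi/J),\qquad\nu_j=A_{j-2}^+\quad(j\ge3).$$
The chain of length $j$ will have the following properties.
\begin{enumerate}
\item[(a)] $D_j\mathbf g=\bd_j^++\bd_j^-$ in $\Gamma$, for a positive integer $D_j\sim\nu_jA_j^\pm$.
\item[(b)] $|[g]|\le jJ^{-11}$.
\item[(c)] There is an isomorphism $u\colon\Gamma/\langle\mathbf g,\bd_j^+\rangle\to\Z$, and $u(\Lambda)=\Z$.
\item[(d)] As a linear form, $u$ has norm $O(J\nu_{j+1})$. If $x$ has height $1$ and position within $J^{-10}$ of $\pm\zeta^j$, then $u(x)\sim\pm\nu_{j+1}$.
\end{enumerate}

For $j=1$, take $v_1^\pm=(\pm(1+\sqrt{-1}/H),1)$. Then $v_1^++v_1^-=2Qe$, which gives (a) with $D_1=2Q$, and $[g]=0$. Write points of $\Lambda$ as $((x+y\sqrt{-1})/H,h)$ with $x,y,h\in\Z$. Then (c) and (d) hold with $u=Hy-x$.

Now suppose that the chain of length $j<J$ has been built. By (c), $\Gamma$ has three generators and so is free. By (a), each of the pairs $g,\delta_j^+$ and $g,\delta_j^-$ is part of a basis of $\Gamma$. We have $2\nu_{j+1}\le A_j^\pm/H$ by \eqref{chain}. We will apply Lemma \ref{sieve} only to integers of size $h(g)^{-O(1)}$. By (a) and the recursion \eqref{growth} for the earlier steps, $\log(1/h(g))=O(3^JJ)$. So intervals of length $O(9^JJ^2)$ suffice, and this is much smaller than $HJ^{-10}$.

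\smallskip\noindent\emph{Step 1: the new vectors.}
The $\mathbf r_i$, together with $\mathbf g$ and $\bd_j^\mp$, are part of a basis of $G$. Choose homomorphisms $\phi^\pm\colon G\to\Z$ with $\phi^\pm(\mathbf r_j^\pm)=1$ which vanish on the other $\mathbf r_i$, on $\mathbf g$, and on $\bd_j^\mp$. We claim that there are $v^\pm\in\Lambda$ of height $1$, with positions within $J^{-10}$ of $\pm\zeta^j$, such that
\begin{equation}\label{gcd}
\gcd(u(v^+),\phi^-(v^+))=\gcd(u(v^-),\phi^+(v^-))=\gcd(u(v^+),u(v^-))=1.
\end{equation}

Let $\psi$ be the real linear form extending $\phi^-|_\Lambda$. In $G\otimes\R$ we have $\mathbf g=g-\sum c_i\mathbf r_i$, and $\bd_j^+-\delta_j^+$ is a combination of the $\mathbf r_i^+$. So $\psi(g)=c_j^-\ne0$ and $\psi(\delta_j^+)=0$. Thus $\psi$ is not a multiple of $u$, and modulo $\R u$ it has norm $O(1/h(g))$.

On points of height $1$, write $u=u_1x+u_2y+u_3$ and $\psi=\psi_1x+\psi_2y+\psi_3$. Here $\gcd(u_1,u_2,u_3)=1$ by (c), and after exchanging $x$ and $y$ we may assume that $u_1\ne0$. Then $\Delta=u_1\psi-\psi_1u$ is a nonzero affine function of $y$ alone. Each of $x$ and $y$ may range over an interval of length $HJ^{-10}$. By Lemma \ref{sieve}, we can choose $y$ with $\Delta(y)\ne0$ and $\gcd(u_1,u_2y+u_3)=1$. We can then choose $x$ so that $u$ is coprime to $\Delta(y)$, and hence to $\psi$. This gives $v^+$. Choose $v^-$ in the same way using $\phi^+$, making $u(v^-)$ coprime to $u(v^+)$ as well.

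Put $n^+=-u(v^-)$ and $n^-=u(v^+)$. By (d), $n^\pm\sim\nu_{j+1}$. So $0<n^\pm\le\min(A_j^+,A_j^-)/H$.

\smallskip\noindent\emph{Step 2: the numbers $B_{j+1}^\pm$.}
The homomorphisms $u'\colon\Gamma\to\Z$ with $u'(g)=0$ and $u'(\delta_j^\pm)=\pm1$ form a coset of $\Z u$. At least $HJ^{-5}-1$ consecutive members satisfy
$$J^{-5}A_j^+\le u'(v^+)\le2J^{-5}A_j^+.$$
These have norm $O(JA_j^+)$, because the bounded vectors $g/h(g)$, $A_j^+\delta_j^+$ and $v^+$ have determinant $\gg1/J$ in absolute value. A given prime divides $u'|_\Lambda$ for at most one residue class of members, and only if it divides all $2\times2$ minors of $(u,u')|_\Lambda$. These minors are the same for all members and are not all zero. So by Lemma \ref{sieve} we can arrange that $u'(\Lambda)=\Z$.

Put $B^\pm=\pm u'(v^\pm)$. Since $v^++v^-=2g/h(g)+O(J^{-10})$, we have $B^-=B^++O(J^{-9}A_j^+)$. Hence $0\le B^\pm\le J^{-4}A_j^\pm$. The elements $\alpha^\pm=v^\pm-B^\pm\bd_j^\pm$ of $G$ satisfy
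$$u'(\alpha^\pm)=0,\qquad u(\alpha^\pm)=\pm n^\mp.$$
Since $u$ and $u'$ are coordinates on $\Gamma/\Z g\cong\Z^2$, there are integers $D$ and $n_i$ such that
\begin{equation}\label{relation}
n^+\alpha^++n^-\alpha^--D\mathbf g=\sum_{i\in I}n_i\mathbf r_i\quad\text{in }G.
\end{equation}
Taking heights in $\Gamma$ gives $D\sim2\nu_{j+1}/h(g)\sim\nu_{j+1}D_jA_j^\pm$. The coefficients of the $\bd_k$ on the left of \eqref{relation} are $D$ or $D-n^\pm B^\pm$, so they lie in $[0,D]$. By \eqref{dom}, $|n_j^\pm|\le2D/A_j^\pm$.

\smallskip\noindent\emph{Step 3: the numbers $A_{j+1}^\pm$ and $C_{j+1}^\pm$.}
Applying $\phi^\pm$ to \eqref{relation} gives $n_j^\pm\equiv n^\mp\phi^\pm(v^\mp)\pmod{n^\pm}$. So $n_j^\pm$ is coprime to $n^\pm$, by \eqref{gcd}. For any integer $\kappa$ with $1\le\kappa\le D$, we can therefore solve
$$n^\pm A^\pm+n_j^\pm C^\pm=D+\kappa,\qquad0\le C^\pm<n^\pm$$
in integers. Then $n^\pm A^\pm=(D+\kappa)(1+O(1/H))$, and so
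\begin{equation}\label{growth}
A^\pm\sim(1+\kappa/D)\,\nu_j\,(A_j^\pm)^2.
\end{equation}
Thus $v^\pm,A^\pm,B^\pm,C^\pm$ extend the chain to length $j+1$. Write $\delta_k'$, $g'$ and $\Gamma'$ for the data of the new chain.

The component of \eqref{relation} in $\Lambda+\Z e$ says that $De=\sum n_iv_i+n^+v^++n^-v^-$. Expand the right side using the relations of $\Gamma'$. By the other components of \eqref{relation}, each old $\bd_k$ gets coefficient $D$. The two new ones get coefficient $D+\kappa$. Hence
\begin{equation}\label{newrel}
D\mathbf g'=\kappa(\bd_{j+1}^++\bd_{j+1}^-)\quad\text{in }\Gamma'.
\end{equation}

For $k\in I$, the $\delta_k'$ solve the old system \eqref{tri} with each $v_j^\pm$ changed by $O(1/H)$. So $A_j^\pm(\delta_j'^{\pm}-\delta_j^\pm)=O(1/H)$, and therefore $A^\pm\delta_{j+1}'^{\pm}=v^\pm-B^\pm\delta_j^\pm+O(1/H)$. With \eqref{relation} and \eqref{newrel}, this gives
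\begin{equation}\label{newg}
g'=\frac{\kappa}{D+\kappa}\big(g+O(h(g)/H)\big).
\end{equation}
In particular, (b) holds for the new chain, for every $\kappa$.

\smallskip\noindent\emph{Step 4: the induction.}
To continue, take $\kappa=1$. Then (a) holds with $D_{j+1}=D$. Next,
$$\Gamma'/\langle\mathbf g',\bd_{j+1}^+\rangle=\Gamma'/\langle\mathbf g',\bd_{j+1}^+,\bd_{j+1}^-\rangle=\Gamma/\langle\mathbf g,\alpha^+,\alpha^-\rangle.$$
Since $n^+$ and $n^-$ are coprime, $-u'$ identifies this group with $\Z$. This proves (c).

Finally, regard $u'$ as an affine function of position on the plane of height $1$. Its values at $0$, $\zeta^{j-1}$ and $\zeta^j$ are $0$, $A_j^+$ and $0$, up to errors $O(J^{-3}A_j^+)$. Since $\zeta^{j+1}=2\cos(\pi/J)\zeta^j-\zeta^{j-1}$, property (d) follows for $-u'$. The relative errors in (a) and (d) are $O(J^{-3})$ at every step and do not accumulate. This completes the induction.

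\smallskip
By \eqref{growth} with $\kappa=1$, we have $A_{j+1}^+\sim(A_j^+)^2A_{j-2}^+$ for $j\ge3$. So the numbers $l_j=\log A_j^+-1/2$ satisfy $l_{j+1}\ge2l_j+l_{j-2}$, and $l_1,l_2,l_3\ge\log Q$. It follows that $l_j\ge\lambda^{2j-6}\log Q$. Thus the chain of length $J$ has
$$h(g)\le1/A_J^+\le Q^{-\lambda^{2J-6}},$$
while the chain of length $1$ has $h(g)>Q^{-3}$.

Now allow the construction to stop at any length, with any $\kappa$ in the last step. By \eqref{newg}, the resulting values of $h(g)$ pass between these two extremes with successive ratios less than $3$. So one of them lies in $[\eta/3,\eta]$. The bound $h(g)\le3c_i$ follows from \eqref{newrel} and \eqref{near}, since $\kappa\le D$.
\end{proof}

\subsection{The Monomials and Their Weights}

Fix integers $K$ and $N$ with
\begin{equation}\label{range}
56\le K\le J,\qquad P^4\le N\le Q^{\lambda^{2J-6}}.
\end{equation}
Put $\rho=2Q/(3P)$. By Proposition \ref{exist}, we can fix a chain for which $\epsilon=\rho h(g)$ satisfies $K\le N\epsilon\le3K$.

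Define $\tau\colon\Lambda\to\Z$ by $\tau=x+5Hy+20H^2h$, in the coordinates used above. On the points of height $1$ whose position has modulus at most $2$, it is injective, with values strictly between $0$ and $Q$. Put $\tau_i=\tau(v_i)$ for $i\in I$, and $\tau_0=0$. Define positive integers
$$k_i=\lceil Pc_i\rceil+1\quad(i\in I),\qquad k_0=3(Q+1)-1-\sum_{i\in I}k_i.$$
Here $k_0>0$ because $\sum c_i<1/Q$. Note that $Pe\in\Lambda$. Let $E$ be the integer with
$$0\le E<Q,\qquad E\equiv\tau(Pe)-\sum_{i\in I}k_i\tau_i\pmod Q.$$

Let $\V$ consist of the variables $x_i,y_i$ for $i\in I\cup\{0\}$, the variables $z_l,z_l'$ for $0\le l<m$, and two more variables $w,w'$. For $i\in I\cup\{0\}$, put
$$\M_i=\{x_iy_i,\ w^{k_i},\ (w')^{k_i}\}.$$
Let $\M$ consist of the monomials
$$1,\qquad z_l^{s_l},\quad(z_l')^{s_l}\quad(0\le l<m),\qquad p_k=\prod_{i\in I}x_i^{V_{ik}}\quad(k\in I),$$
the two monomials
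\begin{equation}\label{two}
x_0^Qw^E\prod_{i\in I}y_i^{\tau_i},\qquad y_0^Qw^{Q-E}\prod_{i\in I}y_i^{Q-\tau_i},
\end{equation}
and the two obtained from \eqref{two} by replacing $w$ with $w'$.

Call a pair $(\xi,t)\in\Z^{\V}\times\Z$ \emph{admissible} if $t\ge\deg_\xi\M$. In particular, this forces $t\ge0$. For such a pair, define the integer
$$\Phi(\xi,t)=2t+\sum_{i\in I\cup\{0\}}\deg_\xi\M_i-\sum_{x\in\V}\xi_x.$$

We now write $\Phi$ as a sum of nonnegative terms. Put
$$\sigma=\max(\xi_w,\xi_{w'}),\qquad d_i=k_i\sigma-\xi_{x_i}-\xi_{y_i},\qquad d_i^\pm=\max(\pm d_i,0).$$
Admissibility means that $t$ and all the following numbers are nonnegative:
\begin{gather*}
f_l=t/s_l-\xi_{z_l},\qquad f_l'=t/s_l-\xi_{z_l'},\qquad q_k=t-\deg_\xi p_k,\\
q=t-Q\xi_{x_0}-E\sigma-\sum_{i\in I}\tau_i\xi_{y_i},\qquad
q'=t-Q\xi_{y_0}-(Q-E)\sigma-\sum_{i\in I}(Q-\tau_i)\xi_{y_i}.
\end{gather*}
Consider the vector
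\begin{equation}\label{gamma}
\gamma=te-\sum_{i\in I}\xi_{x_i}v_i=tg+\sum_{k\in I}q_k\delta_k.
\end{equation}
Its height is at least $th(g)$. If $h(\gamma)=0$, then $t=0$ and $\xi_{x_i}=0$ for all $i\in I$.

In what follows, sums involving $d_i$ run over $I\cup\{0\}$. Adding $q$ and $q'$, and using $Qh(\gamma)=t-Q\sum_{i\in I}\xi_{x_i}$, we get
\begin{equation}\label{balance}
3(t-P\sigma)=q+q'+Qh(\gamma)-Q\sum d_i.
\end{equation}
Therefore
\begin{align}
\Phi&=\sum_l(f_l+f_l')+|\xi_w-\xi_{w'}|+2(t/P-\sigma)+\sum d_i^+\label{phi1}\\
&=\sum_l(f_l+f_l')+|\xi_w-\xi_{w'}|+\frac{2(q+q')}{3P}+\rho h(\gamma)+\sum\big((1-\rho)d_i^++\rho d_i^-\big).\label{phi2}
\end{align}

\begin{lemma}\label{phi}
There are numbers $c_x$, for $x\in\V$, such that every admissible pair has the following properties.
\begin{enumerate}
\item $t\epsilon\le\Phi$.
\item For $i\in I$, we have $c_{x_i}=c_i$ and $|\xi_{x_i}-tc_i|\le6c_i\Phi/\epsilon$. Every other variable $x$ has $c_x\ge1/P$ and $|\xi_x-tc_x|\le P\Phi$. Moreover, $c_x\le1/3$ unless $x$ is $z_0$ or $z_0'$.
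\item If $\Phi=0$, then $(\xi,t)=0$. If $\Phi=1$, then $t=0$ and $\xi_x\le0$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
All terms in \eqref{phi2} are nonnegative. So $\Phi\ge\rho h(\gamma)\ge t\epsilon$, which is (1).

For (2), apply \eqref{dom} to $\theta_i=tc_i-\xi_{x_i}$. This gives
$$|\theta_i|\le2h(\gamma)\le2\Phi/\rho=2h(g)\Phi/\epsilon\le6c_i\Phi/\epsilon.$$
Put $c_{z_l}=c_{z_l'}=1/s_l$ and $c_w=c_{w'}=1/P$. For $i\in I$, put $c_{y_i}=k_i/P-c_i\in[1/P,2/P]$. Define $c_{x_0}$ and $c_{y_0}$ by requiring the monomials \eqref{two} to have $c$-degree $1$. Both lie in $[1/(2Q),1/Q]$. By \eqref{balance} and \eqref{phi2},
$$f_l,\ f_l',\ |\xi_w-\xi_{w'}|,\ |\sigma-t/P|\le\Phi,\qquad d_i,\ \theta_i=O(Q\Phi),\qquad q,\ q'=O(P\Phi).$$
Solving for $\xi_{y_i}$, and then for $\xi_{x_0}$ and $\xi_{y_0}$, gives $\xi_x-tc_x=O(JQ\Phi)$ for every variable $x$. This proves (2). The case $\Phi=0$ of (3) follows from (1) and (2).

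Now let $\Phi=1$. Suppose first that $\xi_w\ne\xi_{w'}$, or that $\xi_{z_l}\ne\xi_{z_l'}$ for some $l$. Then the first two terms of \eqref{phi2} add up to at least $1$. So $q$, $q'$, $h(\gamma)$ and all the $d_i$ vanish. Hence $t=\sigma=0$, and $\xi$ vanishes on all the $x_i$ and $y_i$. Its other coordinates are at most $0$, as required.

Otherwise, \eqref{phi1} reads $\Phi=2S+\sum d_i^+$, where
$$S=\sum_lf_l+t/P-\sigma=t-\sum_l\xi_{z_l}-\sigma$$
is an integer. By \eqref{phi2}, $\sum d_i^+\le1$. So $S=0$, one index $i$ has $d_i=1$, and the other $d_{i'}$ are at most $0$. Then \eqref{balance} becomes
\begin{equation}\label{budget}
3P\sum_lf_l+q+q'+Qh(\gamma)+Q\sum d_{i'}^-=Q.
\end{equation}
A nonzero $f_l$ is at least $1/s_{m-1}=Q/P$. So all the $f_l$ vanish, and $t=P\sigma$. In particular, $\gamma\in\Lambda$. By the definitions of $q$ and $E$,
$$q\equiv\sum\tau_{i'}d_{i'}-\tau(\gamma)\pmod Q.$$

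If some $d_{i'}$ were negative, \eqref{budget} would show that it is the only negative one, that it equals $-1$, and that $q=0$ and $\gamma=0$. Then $\tau_i\equiv\tau_{i'}\pmod Q$, which is false. So $d_{i'}=0$ for all $i'\ne i$. By \eqref{budget}, $h(\gamma)$ is $0$ or $1$.

Suppose that $h(\gamma)=1$. Then $q=q'=0$ and $\tau(\gamma)\equiv\tau_i\pmod Q$. Since $|[\gamma]|\le2$ by \eqref{gamma}, we get $i\ne0$ and $\gamma=v_i$. Lemma \ref{unique} gives $t=0$ and $q_k=V_{ik}$ for all $k$. It follows that $\xi_{x_i}=-1$ and that all other coordinates of $\xi$ vanish.

Suppose finally that $h(\gamma)=0$. Then $t=\sigma=0$. For $i'\in I$ we have $\xi_{x_{i'}}=0$ and $\xi_{y_{i'}}=-d_{i'}\le0$. The inequalities $q,q'\ge0$ now give $Q\xi_{x_0}<Q$ and $Q\xi_{y_0}<Q$. So again all coordinates of $\xi$ are at most $0$.
\end{proof}

Next we round $Nc$ to an integer vector. Put $\mu=\lfloor N/P\rfloor-2K$.

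\begin{lemma}\label{weights}
Let $F$ be an integer with $2m+4K+2\le F\le P$. There is a vector $a\in\Z_{>0}^{\V}$ with the following properties.
\begin{enumerate}
\item The pair $(a,N)$ is admissible, and $\Phi(a,N)=F$.
\item Every monomial in $\M_i$ has $a$-degree $k_i\mu$.
\item $a_{z_0}=a_{z_0'}=\lfloor N/2\rfloor$, and all other weights are smaller.
\item Every admissible pair $(\xi,t)\ne0$ satisfies
$$\Phi(\xi,t)\ge1+\frac{Kt}{4N}+\max\Big(0,\max_x\frac{\xi_x}{a_x}\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $a_{z_l}=a_{z_l'}=\lfloor N/s_l\rfloor$ and $a_w=a_{w'}=\mu$. For $i\in I$, put $a_{x_i}=\lfloor Nc_i\rfloor$ and $a_{y_i}=k_i\mu-a_{x_i}$. Choose $a_{x_0}$ so that the pair $(a,N)$ has $0\le q<Q$, and put $a_{y_0}=k_0\mu-a_{x_0}$. Then (2) holds, all the $d_i$ vanish, and $f_l,f_l',q_k\ge0$. Also
$$Qh(\gamma)\le QNh(g)+2JQ\le\tfrac92KP+2JQ,\qquad3(N-P\mu)\ge6KP.$$
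So \eqref{balance} gives $q+q'\ge Q$, and $(a,N)$ is admissible. By \eqref{phi1}, $\Phi(a,N)\le2m+4K+2$. Lowering $a_{z_1}$ by $1$ preserves admissibility and raises $\Phi(a,N)$ by $1$. So we can arrange (1).

For $i\in I$ we have $Nc_i\ge Nh(g)/3\ge1$. For every other variable $x$, Lemma \ref{phi} gives $|a_x-Nc_x|\le P^2$ and $Nc_x\ge P^3$. Hence $a_x\ge Nc_x/2>0$ for all $x$, and (3) holds.

Part (4) is clear from Lemma \ref{phi}(3) when $\Phi\le1$. For $\Phi\ge2$, parts (1) and (2) of that lemma and the inequality $N\epsilon\ge K$ give
$$t/N\le\Phi/K,\qquad\xi_x/a_x\le14\Phi/K\le\Phi/4.$$
So the right side of (4) is at most $\Phi/2+\Phi/4+\Phi/4$.
\end{proof}

\subsection{Varieties of General Type}

Let $M$ be an integer with $N/2\le M\le N$. A \emph{tail} modulo $M$ is a list of integers $b_1,\dots,b_d\in[1,M]$ such that
$$\sum_jb_j\equiv-1\pmod M,\qquad\sum_j\Big\{\frac{\beta b_j}{M}\Big\}\ge1\quad\text{for all }\beta\in\Z\setminus M\Z.$$
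Here the braces denote fractional parts, so the second condition is the Reid--Tai inequality. We also allow the empty tail, with $M=1$.

\begin{proposition}\label{variety}
Take a tail with $8(d+1)\le K$, and let $2J+4m+5K\le n<P$. There are a vector $a$ as in Lemma \ref{weights} and a smooth projective $n$-fold $W$ of general type whose canonical ring is a complete intersection of the following form.
\begin{itemize}
\item The generators are the variables $x\in\V$, of degrees $Ma_x$; variables $U_1,\dots,U_s$ of degree $M$, where $s\ge1$; and variables $T_1,\dots,T_d$ of degrees $b_1,\dots,b_d$.
\item There are two relations of degree $MN$, and one of degree $Mk_i\mu$ for each $i\in I\cup\{0\}$.
\end{itemize}
The relations are invariant under $z_0\mapsto-z_0$, and no generator is zero in the ring.
\end{proposition}

\begin{proof}
Put $s=n-|I|-2m-d$ and $F=s+(1+\sum b_j)/M$. Then $2m+4K+2\le s\le F\le P$, so Lemma \ref{weights} provides $a$. Let $\M'$ consist of the monomials
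$$p\,U_i^{N-\deg_ap}\qquad\text{and}\qquad T_j^MU_i^{N-b_j},$$
for $p\in\M$, $1\le i\le s$ and $1\le j\le d$. They all have degree $MN$. We apply Proposition \ref{criterion} to the sets $\M_i$ and two copies of $\M'$. The dimension is $|I|+2m+s+d=n$. The sum of the degrees minus the sum of the weights is $MF-Ms-\sum b_j=1$. It remains to check \eqref{crit}.

Take an integer vector not proportional to the vector of weights, and let $\beta$ be the largest of its $U$-coordinates. Subtract $\beta/M$ times the vector of weights. This lowers both sides of \eqref{crit} by $\beta/M$. The new vector has $\V$-part $\xi\in\Z^{\V}$. Its $U$-coordinates are integers $\upsilon_i$ with maximum $0$, and its $T$-coordinates $\theta_j$ satisfy $\theta_j\equiv-\beta b_j/M\pmod\Z$.

The degree of $\M'$ for this vector is the integer
$$t=\max(\deg_\xi\M,\ M\theta_1,\dots,M\theta_d).$$
So $(\xi,t)$ is admissible, and we must show that
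$$\Phi(\xi,t)-\sum\upsilon_i-\sum\theta_j\ \ge\ 1+\max\Big(0,\ \max_x\frac{\xi_x}{Ma_x},\ \max_j\frac{\theta_j}{b_j}\Big).$$
If $(\xi,t)\ne0$, this follows from Lemma \ref{weights}(4), since $\theta_j\le t/M\le2t/N$ and $2(d+1)\le K/4$.

If $(\xi,t)=0$, then every $\theta_j$ is at most $0$, and we need $\sum|\upsilon_i|+\sum|\theta_j|\ge1$. When $M\nmid\beta$, this holds by the definition of a tail. When $M\mid\beta$, the sum is an integer, and it is nonzero because our vector is not proportional to the weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be large. Put $K=16\lceil\log n\rceil+56$ and $J=\lfloor n/2-C_0\log n\rfloor$. Since $m=O(\log J)$, we can choose the constant $C_0$ so that $n-1\ge2J+4m+5K$. Also $n<P$. For parts (1) and (3), let $N$ be the largest even integer allowed by \eqref{range}. For a suitable constant $C$ we have $N\ge L_n^n$, and so $N\ge2^{n^3}L_n$.

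To prove (1), let $b\le L_n$ be the denominator of the given number. Choose a multiple $M$ of $\mu$ in $[N/2,N]$, and put
$$k=8nb\prod_{i\in I\cup\{0\}}k_i.$$
The product of the $k_i$ is at most $(3Q+3)^{2J+1}=2^{O(n^2)}$, so $k<M$. The list
$$1,\quad M-1,\quad M-1,\quad k,\quad M-k$$
is a tail, since its first two entries already give the required inequality. Let $W$ be the variety of dimension $n-1$ given by Proposition \ref{variety}. It has $p_g>0$, because one generator has degree $1$. Since $|\V|=2|I|+2m+4$, its volume is
$$\vol(W)=\frac{N^2}{\prod_xa_x}\cdot\Big(\frac\mu M\Big)^{|I|+1}\cdot\frac{\prod_ik_i}{M^{2m+s}(M-1)^2k(M-k)}.$$
We have $a_{z_0}a_{z_0'}=N^2/4$ and $\mu\mid M$. So $\vol(W)=1/(2nbb')$ for some positive integer $b'$.

For a curve $Y$ of genus $g\ge2$, the $n$-fold $W\times Y$ has $p_g>0$ and volume
$$n(2g-2)\vol(W)=\frac{g-1}{bb'}.$$
Every positive multiple of $1/b$ has this form.

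To prove (3), choose a prime $M$ in $[N/2,N]$, and use the tail
$$b_1,\ M-b_1,\ \dots,\ b_p,\ M-b_p,\ M-1.$$
Again the first two entries give the required inequality. In the canonical ring of the $n$-fold from Proposition \ref{variety}, every relation has degree greater than $L_n$. So does every generator other than the $p$ generators of degrees $b_1,\dots,b_p$. This proves (3).

To prove (2), first suppose that $N=2r$ lies in the interval \eqref{range} for some sufficiently large $J'\le J$ in place of $J$. Apply Proposition \ref{variety} with this $J'$, with $K=56$ and with the empty tail, in the smallest dimension that it allows. That dimension is at most $n$. The generators $z_0$ and $z_0'$ have degree $r$, the other generators have smaller degree, and $U_1$ has degree $1$.

For $\ell\ge r$, the sections $xU_1^{\ell-\deg x}$, with $x$ running over the generators, define a birational map. For $\ell<r$, the involution $z_0\mapsto-z_0$ fixes the degree $\ell$ part of the ring. It acts nontrivially on the function field, since it changes the sign of $z_0/U_1^r$. So $|\ell K_W|$ is birational exactly when $\ell\ge r$.

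The intervals \eqref{range} for consecutive large values of $J'$ overlap, because $\log P=O(J')$. So this argument covers all $r\le L_n$ above an absolute constant. For the remaining values there are examples of bounded dimension. Take a plane quartic for $r=1$, a hyperelliptic curve of genus $3$ for $r=2$, and a double cover of $\mathbb P^{r-2}$ branched along a smooth divisor of degree $2r$ for $r\ge3$. Finally, taking a product with plane quartics raises the dimension to $n$ without changing the set of $\ell$ for which $|\ell K|$ is birational.
\end{proof}

\section{Noether-type inequalities}

M.~Chen and Z.~Jiang proved that in each dimension $n$ there are positive constants $a_n$ and $b_n$ such that $\vol(X)\ge a_np_g(X)-b_n$ for all smooth projective $n$-folds of general type \cite[Corollary 5.1]{CJ}. Esser, Totaro and Wang bounded $a_n$ from above by multiplying their examples with curves \cite[Section 4]{ETW}. Their argument, applied to our examples, gives the following.

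\begin{theorem}
For all sufficiently large $n$, any such inequality has $a_n<1/2^{2^{0.57n}}$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}(1), there is an $(n-1)$-fold $W$ with $p_g(W)>0$ and volume $1/\lfloor L_{n-1}\rfloor$. Its product with a curve of genus $g\ge2$ has $p_g\ge g$ and volume $2n(g-1)/\lfloor L_{n-1}\rfloor$. Letting $g\to\infty$ gives $a_n\le2n/\lfloor L_{n-1}\rfloor$. The claim follows, since $\lambda>2^{0.57}$.
\end{proof}

\end{document}
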